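\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rme}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{{\rm tr}\,}
\newenvironment{proof}{\noindent{\em Proof.\;}}{\quad$\Box$\medskip}

\begin{document}
\title{Painlev\'e II and the curvature of the extreme level in Gaussian random matrix ensembles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
We determine the limiting distribution of the level curvature of the largest eigenvalue of a Gaussian random matrix, that is, of its second order response to a generic perturbation. The curvature is the singular statistic
$$
\sum_{j=2}^{N}\frac{\gamma_j}{\lambda_1-\lambda_j},
$$
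where the $\gamma_j$ are independent Gamma variables. The problem was posed, for the unitary ensemble, by Fyodorov in 2011.

For every Dyson index $\beta>0$ we obtain the joint limit law of the largest eigenvalue and its curvature. It arises from the Bloemendal--Vir\'ag distribution by two steps of a ladder, each made of a reflection and a fractional derivative. For $\beta=2$ the result is a closed expression in the Hastings--McLeod solution of Painlev\'e II and its Lax pair.

The limiting curvature $K$ has a power tail, whose constant we evaluate. If $\xi$ is the Tracy--Widom variable, then $t^{\beta+1}\Pb(K>t)$ tends to $-\frac12\E\xi$, $1$ and $-\frac43\E\xi$ for $\beta=1$, $2$ and $4$.

\section{Introduction.}

Let $\beta>0$ and put $\theta:=\beta/2$. The ordered eigenvalues $\lambda_1>\dots>\lambda_N$ of the Gaussian $\beta$-ensemble have the density
\begin{equation}\label{jpdf}
\frac{1}{Z_N}\Delta(\lambda)^{2\theta}\prod_{j=1}^N\rme^{-\theta\lambda_j^2/2},
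\qquad \Delta(\lambda):=\prod_{j<k}|\lambda_j-\lambda_k|,
\end{equation}
where, by Mehta's integral \cite{Mehta},
\begin{equation}\label{ZN}
Z_N=(2\pi)^{N/2}\,\theta^{-N/2-\theta N(N-1)/2}\prod_{j=1}^N\frac{\Gamma(j\theta)}{\Gamma(\theta)}.
\end{equation}
For $\beta=1,2,4$ these are the eigenvalues of a real, complex or quaternion self-adjoint matrix $H$ with density proportional to $\exp(-\theta\,\tr H^2/2)$. Here ${\rm tr}$ is the sum of the $N$ eigenvalues.

If $u_j$ are the unit eigenvectors of $H$ and $B$ is a matrix of the same symmetry class, the largest eigenvalue of $H+tB$ is
\begin{equation}\label{pert}
\lambda_1+t\langle u_1,Bu_1\rangle+t^2C_N(B)+O(t^3),\qquad
C_N(B):=\sum_{j=2}^N\frac{|\langle u_j,Bu_1\rangle|^2}{\lambda_1-\lambda_j}.
\end{equation}
The coefficient $C_N(B)$ is called the level curvature. When $B$ is an independent copy of $H$, it takes the form
\begin{equation}\label{CN}
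C_N:=\sum_{j=2}^N\frac{\gamma_j}{\lambda_1-\lambda_j},
\end{equation}
where the $\gamma_j$ are independent of each other and of the eigenvalues, with density
\begin{equation}\label{gam}
\omega\,\gamma^{\theta-1}\rme^{-\theta\gamma},\quad\gamma>0,\qquad\omega:=\theta^\theta/\Gamma(\theta).
\end{equation}
We take (\ref{CN}) as the definition for all $\beta>0$. A generic deterministic $B$ will be seen to give the same limit. Throughout, $n:=N-1$, and the scaled variables are
\begin{equation}\label{scaled}
\xi_N:=n^{1/6}(\lambda_1-2\sqrt n),\qquad K_N:=n^{-1/6}(C_N-\sqrt n).
\end{equation}

For levels in the bulk of the spectrum the distribution of the curvature has long been known. In suitable units its density is proportional to
$$
(1+k^2)^{-1-\beta/2},\qquad\beta=1,2,4.
$$
The exponent of the tail was found in \cite{GRMN}. The formula was proposed by Zakrzewski and Delande \cite{ZD}, and derived by von Oppen \cite{vO} and by Fyodorov and Sommers \cite{FS}.

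Fyodorov \cite{Fy} asked for the corresponding law for the extreme eigenvalue, which measures the sensitivity of the ground state of the spherical spin glass to a change of the couplings. For $\beta=2$ he reduced the question to the asymptotics of the polynomials orthogonal with respect to a truncated Gaussian weight \cite{NM} and of their Cauchy transforms. He left that problem open, and computed instead the curvature distribution averaged over all levels at a given position near the edge.

Several neighbouring questions have been answered. For $\beta=2$, a soft edge meeting a hard wall is analysed in \cite{CK}, the joint law of the two largest eigenvalues is found in \cite{WBF}, and the density of levels seen from the largest one in \cite{PS}. For $\beta=1$, sums of the type (\ref{CN}) occur in the theory of the spherical spin glass \cite{LS,BCLW}, where their limits are described as regularized series over the Airy point process. To our knowledge the law of the curvature of the extreme level has not been evaluated for any $\beta$.

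In section 2 we attach a charge $\kappa$ to the position of the largest eigenvalue, and prove an exact ladder relation which raises $\kappa$ by $\theta$. The curvature corresponds to $\kappa=2\theta$, while $\kappa=0$ corresponds to a perturbation of rank one.

In section 3 we take the limit $N\to\infty$. Theorem \ref{tlimit} states that $(\xi_N,K_N)$ converges to a pair $(\xi,K)$ with
$$
\Pb(\xi\in dx,\ K\le w)=\frac{(2/\beta)^{\beta/2}}{\Gamma(1+\beta)}
\left(D^{\beta}R\,D^{\beta/2}R\,\frac{\partial F}{\partial x}\right)(x,w)\,dx .
$$
Here $F(x,w)$ is the distribution function of Bloemendal and Vir\'ag \cite{BV}, $D^\alpha$ is the derivative of order $\alpha$ in $w$, and $Rh(w)=\rme^{\theta(w^3/3-xw)}h(-w)$.

In section 4 this expression is evaluated for $\beta=2$ in terms of Painlev\'e II. This answers the question of \cite{Fy}.

In section 5 we compute the moments of $K$ and, for integer $\beta$, the constant in its tail.

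Only Gaussian ensembles are treated here. We expect the limit to be universal, but do not prove it.

\section{Ladder operators at finite $n$.}

For $X\in\R$ and $\kappa\ge0$ consider the measure
\begin{equation}\label{M}
M_\kappa(X;dy):=\Delta(y)^{2\theta}\prod_{j=1}^n y_j^{\kappa}\,\rme^{-\theta(X-y_j)^2/2}dy_j,
\qquad 0<y_1<\dots<y_n.
\end{equation}
Let $\gamma_1,\dots,\gamma_n$ be independent with density (\ref{gam}). We denote by $U_\kappa(X;dW)$ the image of the product of $M_\kappa$ and the law of $\gamma$ under the map
$$
W=\sum_{j=1}^n\frac{\gamma_j}{y_j}.
$$
Taking $X=\lambda_1$ and $y_j=\lambda_1-\lambda_{j+1}$ in (\ref{jpdf}), we find
\begin{equation}\label{joint}
\Pb(\lambda_1\in dX,\ C_N\in dW)=\frac{\rme^{-\theta X^2/2}}{Z_{n+1}}\,U_{2\theta}(X;dW)\,dX .
\end{equation}

We shall use the change of variables of Dixon and Anderson \cite{Di,An}; see \cite{FR} for its r\^ole in random matrix theory. It is defined by
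\begin{eqnarray}
\prod_{j=1}^n\frac{z+\eta_j}{z+y_j}&=&1+\sum_{j=1}^n\frac{a_j}{z+y_j},\label{pa}\\
\prod_{j=1}^n\frac{z+y_j}{z+\eta_j}&=&1-\sum_{j=1}^n\frac{b_j}{z+\eta_j}.\label{pb}
\end{eqnarray}

\begin{lemma}\label{lDA}
The real interlacing sequences $y_1<\eta_1<\dots<y_n<\eta_n$ are parametrized by the pairs $(y,a)$ with $y$ increasing and all $a_j>0$. They are also parametrized by the pairs $(\eta,b)$ with $\eta$ increasing and all $b_j>0$. Moreover,
\begin{equation}\label{DA}
\Delta(y)^{2\theta}\prod_j a_j^{\theta-1}\,dy\,da=\Delta(\eta)^{2\theta}\prod_j b_j^{\theta-1}\,d\eta\,db .
\end{equation}
\end{lemma}

\begin{proof}
If all $a_j>0$, the equation $\sum_j a_j/(\eta-y_j)=1$ has one root in each interval $(y_j,y_{j+1})$ and one root above $y_n$. Conversely, interlacing makes the residues
$$
a_j=\prod_i(\eta_i-y_j)\Big/\prod_{k\ne j}(y_k-y_j)
$$
positive. With $\Pi:=\prod_{i,j}|\eta_i-y_j|$ we have $\prod_ja_j=\Pi/\Delta(y)^2$. Since $\partial a_j/\partial\eta_i=a_j/(\eta_i-y_j)$, Cauchy's determinant gives $|\det(\partial a/\partial\eta)|=\Delta(\eta)/\Delta(y)$. The left side of (\ref{DA}) is therefore
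$$
\Delta(y)\Delta(\eta)\,\Pi^{\theta-1}\,dy\,d\eta .
$$
The same computation, applied to (\ref{pb}), gives this value for the right side.
\end{proof}

The Gaussian weight transforms simply under this substitution, and this produces the ladder.

\begin{theorem}\label{tladder}
For $X\in\R$, $\kappa\ge0$ and $V>0$,
\begin{equation}\label{ladder}
\int(V-W)_+^{\kappa+\theta}\,U_{\kappa+\theta}(X;dW)
=V^{(n+1)\theta+\kappa}\int\rme^{\theta[(X-V)W-W^2/2]}\,U_\kappa(X;dW).
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ be the integral on the right. Put $a_j=\gamma_j/y_j$, so that $W=\sum_ja_j$. Expanding the logarithms of (\ref{pa}) and (\ref{pb}) at $z=\infty$ gives
$$
\sum_j(\eta_j-y_j)=\sum_jb_j=W,\qquad
\frac12\sum_j(\eta_j^2-y_j^2)=\sum_j\gamma_j+\frac{W^2}{2},
$$
and hence
$$
\frac12\sum_j(X-y_j)^2+\sum_j\gamma_j+\frac{W^2}{2}-XW=\frac12\sum_j(X-\eta_j)^2 .
$$
As $\gamma_j^{\theta-1}d\gamma_j=y_j^\theta a_j^{\theta-1}da_j$, it follows that
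$$
J=\omega^n\int_{y_1>0}\Delta(y)^{2\theta}\prod_j
a_j^{\theta-1}\,y_j^{\kappa+\theta}\,\rme^{-\theta(X-\eta_j)^2/2-\theta Vb_j}\,dy\,da .
$$
The right side of (\ref{pb}) increases on $z>-\eta_1$ and vanishes at $z=-y_1$. So $y_1>0$ if and only if $\eta_1>0$ and $\sum_jb_j/\eta_j<1$. At $z=0$, (\ref{pb}) reads
$$
\prod_jy_j=\Big(1-\sum_j\frac{b_j}{\eta_j}\Big)\prod_j\eta_j .
$$
By Lemma \ref{lDA},
$$
J=\int M_{\kappa+\theta}(X;d\eta)\int\Big(1-\sum_j\frac{b_j}{\eta_j}\Big)_+^{\kappa+\theta}
\prod_j\omega\,b_j^{\theta-1}\rme^{-\theta Vb_j}db_j .
$$
The substitution $b_j=\gamma_j'/V$ gives (\ref{ladder}).
\end{proof}

The estimates needed for large $n$ will come from (\ref{ladder}) and the following monotonicity.

\begin{lemma}\label{lmono}
For fixed $W_0$, the ratio $U_\kappa(X;(-\infty,W_0])/U_\kappa(X;\R)$ is non-decreasing in $X$ and in $\kappa$.
\end{lemma}

\begin{proof}
On $(0,\infty)^n$ the density of $M_\kappa$ is a product of functions of one variable and of the factors $(y_k-y_j)_+^{2\theta}$, $j<k$. These factors are totally positive of order two, because $t_+^{2\theta}$ is log-concave. By the FKG inequality for such densities \cite{KR}, coordinatewise increasing functions are positively correlated under the normalized measure $M_\kappa$.

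Passing to $X'\ge X$ and $\kappa'\ge\kappa$ multiplies the density by a constant times the increasing function $\prod_jy_j^{\kappa'-\kappa}\rme^{\theta(X'-X)y_j}$. The function $y\mapsto\Pb(\sum_j\gamma_j/y_j\le W_0)$ is also increasing.
\end{proof}

For use in section 5 we record a differential equation for the Laplace transform
\begin{align}
\Phi(X,t)&:=\int\rme^{-\theta tW}U_\kappa(X;dW)\nonumber\\
&\phantom{:}=\frac1{n!}\int_{(0,\infty)^n}\Delta(y)^{2\theta}\prod_j\frac{y_j^{\kappa+\theta}}{(y_j+t)^{\theta}}\,\rme^{-\theta(X-y_j)^2/2}dy_j .\label{Phi}
\end{align}

\begin{lemma}\label{lpde}
For $t>0$,
\begin{equation}\label{pde}
\frac{\partial\Phi}{\partial X}=\int\left[\theta t(W^2-XW+n)-\theta t^2W+\kappa W\right]\rme^{-\theta tW}U_\kappa(X;dW).
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for an insertion into the multiple integral (\ref{Phi}), and put $S_i:=\sum_j(y_j+t)^{-i}$. Integration by parts along the vector field $\sum_jy_j(y_j+t)^{-1}\partial/\partial y_j$ has no boundary terms, and gives
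$$
\Big\langle t(S_2+\theta S_1^2)+\kappa S_1+\theta\sum_j(X-y_j)-\theta t(X+t)S_1+\theta nt\Big\rangle=0 .
$$
Now $\Phi_t=-\theta\langle S_1\rangle$, $\Phi_{tt}=\theta\langle S_2+\theta S_1^2\rangle$ and $\Phi_X=-\theta\langle\sum_j(X-y_j)\rangle$. Therefore
$$
\Phi_X=\frac t\theta\Phi_{tt}+\Big(t(X+t)-\frac\kappa\theta\Big)\Phi_t+\theta nt\,\Phi,
$$
which is (\ref{pde}).
\end{proof}

\section{The edge limit for general $\beta$.}

We use three known results.

\medskip\noindent
(a) (Dumitriu and Edelman \cite{DE}.) Let $J_N$ be the symmetric tridiagonal matrix with independent entries, whose diagonal entries are centred normal of variance $1/\theta$, and whose squared off-diagonal entries are Gamma variables of rate $\theta$ and shapes $(N-1)\theta,\dots,\theta$. Its eigenvalues have the density (\ref{jpdf}). The squared first components of its unit eigenvectors are independent of the eigenvalues and have the Dirichlet$(\theta,\dots,\theta)$ law.

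\medskip\noindent
(b) (Ram\'irez, Rider and Vir\'ag \cite{RRV}.) The variable $N^{1/6}(\lambda_1-2\sqrt N)$ converges in law. The limiting Tracy--Widom distribution function $F_\beta$ is continuous, and as $t\to\infty$,
$$
\ln F_\beta(-t)\sim-\beta t^3/24,\qquad\ln(1-F_\beta(t))\sim-2\beta t^{3/2}/3 .
$$

\medskip\noindent
(c) (Bloemendal and Vir\'ag \cite{BV}.) If $N^{-1/6}(\sqrt N-d_N)\to w\in\R$, then
$$
\Pb\left(\lambda_{\max}(J_N+d_Ne_1e_1^T)\le2\sqrt N+N^{-1/6}x\right)\to F(x,w).
$$
The function $F$ is a classical solution of
\begin{equation}\label{BV}
F_x+\theta^{-1}F_{ww}+(x-w^2)F_w=0,
\end{equation}
with $F(x,-\infty)=0$ and $F(x,+\infty)=F_\beta(x)$.

\medskip
Put $\epsilon:=n^{-1/3}$ and
$$
X=2\sqrt n+n^{-1/6}x,\qquad W=\sqrt n+n^{1/6}w,\qquad V=\sqrt n+n^{1/6}v .
$$
For $k=0,1,2,\dots$ define measures in the variable $w$ by
\begin{equation}\label{mu}
\mu_{n,k}(x;dw):=\frac{\rme^{-k\theta X^2/4}\,U_{k\theta}(X;dW)}{Z_n\,A_{n,1}\cdots A_{n,k}},\qquad
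A_{n,j}:=\sqrt{\frac{2\pi}{\theta}}\Big(\frac n\rme\Big)^{n\theta/2}n^{j\theta/3-1/6},
\end{equation}
and let $\tau_{n,k}(x)$ be their total masses. By (\ref{joint}),
\begin{equation}\label{jointn}
\Pb(\xi_N\in dx,\ K_N\in dw)=c_n\,\mu_{n,2}(x;dw)\,dx,\qquad
c_n:=\frac{A_{n,1}A_{n,2}Z_n}{n^{1/6}Z_{n+1}}.
\end{equation}
From (\ref{ZN}) and Stirling's formula,
$$
\frac{Z_{n+1}}{Z_n}\sim\frac{2\pi\theta^{\theta-1}}{\Gamma(\theta)}\,n^{\theta-1/2}\Big(\frac n\rme\Big)^{n\theta},
\qquad\hbox{so that}\qquad c_n\to\Gamma(\theta)\theta^{-\theta}.
$$

We now complete the square on the right of (\ref{ladder}). Since
$$
V=\sqrt n(1+\epsilon v),\quad X-V=\sqrt n(1-\epsilon v+\epsilon^2x),\quad
(X-V-W)^2=(v+w-\epsilon x)^2/\epsilon,
$$
Theorem \ref{tladder} with $\kappa=k\theta$ becomes
\begin{equation}\label{sl}
\int(v-w)_+^{(k+1)\theta}\mu_{n,k+1}(x;dw)=E_{n,k}(x,v)\int\delta_n(v+w-\epsilon x)\,\mu_{n,k}(x;dw).
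\end{equation}
Here $\delta_n$ is the centred normal density of variance $\epsilon/\theta$, and
$$
E_{n,k}(x,v):=(1+\epsilon v)^{(k+1)\theta}
\exp\theta\left[\frac{\ln(1+\epsilon v)-\epsilon v+\epsilon^2v^2/2}{\epsilon^3}-xv+\frac{\epsilon x^2}{4}\right].
$$
For $v\le-1/\epsilon$ we set $E_{n,k}=0$, and (\ref{sl}) remains true. We have
\begin{eqnarray}
E_{n,k}(x,v)&\to&\rme^{\theta(v^3/3-xv)}\quad\hbox{locally uniformly},\label{E1}\\
E_{n,k}(x,v)&\le&\rme^{\theta(v^3/3-xv+\epsilon x^2/4)}\quad\hbox{for }v\le0.\label{E2}
\end{eqnarray}

The next Lemma identifies the foot of the ladder.

\begin{lemma}\label{lfoot}
For each $x$, the measures $\mu_{n,0}(x;dw)$ have mass at most $1$ and converge weakly to $F_w(x,w)\,dw$.
\end{lemma}

\begin{proof}
Delete the first row and column of $J_{n+1}$. The remaining matrix is a copy of $J_n$; call its eigenvalues $\lambda_j'$. Let $h$ be the first diagonal entry of $J_{n+1}$. Let $\gamma_j$ be the square of the first off-diagonal entry times the squared first component of the $j$th eigenvector of $J_n$. By (a), the $\gamma_j$ have density (\ref{gam}) and are independent of each other and of $\lambda'$. Thus
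$$
\mu_{n,0}(x;(-\infty,w])=\Pb\Big(\lambda_1'<X,\ \sum_j\frac{\gamma_j}{X-\lambda_j'}\le\sqrt n+n^{1/6}w\Big).
$$
Take $d_N=\sqrt n-n^{1/6}w$. By the Schur complement criterion, $X-J_{n+1}-d_Ne_1e_1^T$ is positive definite if and only if $\lambda_1'<X$ and
$$
\sum_j\frac{\gamma_j}{X-\lambda_j'}<X-h-d_N=\sqrt n+n^{1/6}\left(w+\epsilon x-n^{-1/6}h\right).
$$
By (c), the probability of this event tends to $F(x,w)$. The shift $\epsilon x-n^{-1/6}h$ tends to zero in probability and $F$ is continuous, so $\mu_{n,0}(x;(-\infty,w])\to F(x,w)$ for every $w$. By (b), the total mass tends to $F_\beta(x)=F(x,+\infty)$.
\end{proof}

To state the limit of (\ref{sl}) we introduce, for fixed $x$ and for $\alpha>0$, the operators
\begin{equation}\label{ops}
Rh(w):=\rme^{\theta(w^3/3-xw)}h(-w),\qquad
I^\alpha h(w):=\frac1{\Gamma(\alpha)}\int_{-\infty}^w(w-u)^{\alpha-1}h(u)\,du,
\end{equation}
and $D^\alpha:=(d/dw)^{\lceil\alpha\rceil}I^{\lceil\alpha\rceil-\alpha}$, where $I^0$ is the identity. If $h\ge0$ is continuous and has finite moments of all orders on $(-\infty,0]$, then $I^\alpha I^{\alpha'}h=I^{\alpha+\alpha'}h$ and $D^\alpha I^\alpha h=h$.

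\begin{lemma}\label{lconv}
For each $k$ and $x$, the measures $\mu_{n,k}(x;dw)$ converge weakly to a finite non-zero measure with a density $p_k(x,w)$, smooth in $w$. We have $p_0=F_w$ and
\begin{equation}\label{ll}
\Gamma\big(1+(k+1)\theta\big)\,I^{1+(k+1)\theta}p_{k+1}=R\,p_k .
\end{equation}
For $k\ge1$ and $x$ in a compact set there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{bounds}
\tau_{n,k}(x)\le C,\qquad\mu_{n,k}(x;(-\infty,-t])\le C\rme^{-\theta t^3/4}\quad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Integrating (\ref{sl}) over $u+1\le v\le u+2$, we get
\begin{equation}\label{up}
\mu_{n,k+1}(x;(-\infty,u])\le\tau_{n,k}(x)\sup_{u+1\le v\le u+2}E_{n,k}(x,v).
\end{equation}
Given $x_0$, choose $w_0\ge0$ with $F(x_0,w_0)>0$. By Lemmas \ref{lmono} and \ref{lfoot}, for all large $n$ and all $x\ge x_0$,
$$
\frac{\mu_{n,k+1}(x;(-\infty,w_0])}{\tau_{n,k+1}(x)}\ge\mu_{n,0}(x_0;(-\infty,w_0])\ge\frac12F(x_0,w_0).
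$$
Together with (\ref{up}) this gives
\begin{equation}\label{mass}
\tau_{n,k+1}(x)\le\frac{2\,\tau_{n,k}(x)}{F(x_0,w_0)}\sup_{w_0+1\le v\le w_0+2}E_{n,k}(x,v),\qquad x\ge x_0 .
\end{equation}
The first bound in (\ref{bounds}) follows by induction from (\ref{E1}). The second then follows from (\ref{up}) and (\ref{E2}).

Fix $x$. By Lemmas \ref{lmono} and \ref{lfoot} again,
$$
\limsup_{n\to\infty}\frac{\mu_{n,k}(x;(w,\infty))}{\tau_{n,k}(x)}\le1-\frac{F(x,w)}{F_\beta(x)},
$$
and the right side tends to $0$ as $w\to\infty$. So each sequence $\mu_{n,k}$ is bounded and tight.

Suppose that $\mu_{n,k}\to\mu_k$ weakly, and let $\mu_{k+1}$ be a subsequential limit of $\mu_{n,k+1}$. Integrate (\ref{sl}) against a continuous function $\phi(v)$ of compact support. On the left, $\mu_{n,k+1}$ is integrated against a continuous function which vanishes for large $w$ and grows polynomially at $-\infty$; by (\ref{bounds}) we may pass to the limit. On the right, $\mu_{n,k}$ is integrated against functions which converge uniformly to $\phi(-w)\rme^{-\theta(w^3/3-xw)}$. Hence $\mu_k$ has a continuous density $p_k$, given by
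\begin{equation}\label{lm}
Rp_k(v)=\int(v-w)_+^{(k+1)\theta}\mu_{k+1}(dw).
\end{equation}
Multiplying by $\rme^{-sv}$ and integrating, we see that $p_k$ determines the Laplace transform of $\mu_{k+1}$, which is finite for $s>0$. So the whole sequence $\mu_{n,k+1}$ converges, and its limit is non-zero if $\mu_k$ is. Starting from Lemma \ref{lfoot}, induction gives convergence and continuous densities for all $k$. Equation (\ref{lm}) is then (\ref{ll}).

Finally, $I^\alpha$ preserves the class $C^j$, as one sees by splitting the function into a compactly supported part and a part vanishing near the point considered. Thus $p_{k+1}\in C^j$ implies $p_k\in C^{j+1}$ by (\ref{ll}). As this holds for every $k$, all the $p_k$ are smooth.
\end{proof}

We can now give the law of the curvature.

\begin{theorem}\label{tlimit}
For every $\beta>0$ the pair $(\xi_N,K_N)$ converges in law to a pair $(\xi,K)$ with
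$$
\Pb(\xi\le x,\ K\le w)=\int_{-\infty}^xG(x',w)\,dx',
$$
where
\begin{equation}\label{G}
G=\frac{(2/\beta)^{\beta/2}}{\Gamma(1+\beta)}\;D^{\beta}R\,D^{\beta/2}R\,F_x .
\end{equation}
For each $x$, the conditional distribution function of $K_N$ given $\xi_N=x$ converges to $G(x,w)/G(x,\infty)$.
\end{theorem}

\begin{proof}
Put $p:=\Gamma(\theta)\theta^{-\theta}p_2$ and $G:=I^1p$. The last assertion follows from (\ref{jointn}) and Lemma \ref{lconv}. By (\ref{bounds}) and dominated convergence,
$$
\Pb(x_1<\xi_N\le x_2,\ K_N\le w)\to\int_{x_1}^{x_2}G(x,w)\,dx
$$
for finite $x_1,x_2$ and for $w\le\infty$. For $w=\infty$ the limit equals $F_\beta(x_2)-F_\beta(x_1)$ by (b). So $p$ is a probability density on the plane, and $(\xi_N,K_N)$ converges in law.

It remains to compute $G$. From the definition of $R$ and from (\ref{BV}),
$$
\frac{d}{dw}RF_w=R\left[\theta(w^2-x)F_w-F_{ww}\right]=\theta\,RF_x .
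$$
Differentiating (\ref{ll}) with $k=0$ therefore gives $\Gamma(\theta)I^\theta p_1=RF_x$, that is, $\Gamma(\theta)p_1=D^\theta RF_x$. Equation (\ref{ll}) with $k=1$ now reads
$$
\Gamma(1+\beta)\,I^\beta G=\theta^{-\theta}R\,D^\theta RF_x ,
$$
and we apply $D^\beta$.
\end{proof}

The perturbation in \cite{Fy} is a fixed matrix of full rank. The next Corollary covers this case. Adding a multiple of the identity to $B$ does not change $C_N(B)$, so we may take $B$ traceless.

\begin{corollary}
Let $\beta\in\{1,2,4\}$, and let $B=B_N$ be deterministic, with $\tr B=0$, $\tr B^2=N^2$ and $\tr B^4=o(N^{10/3})$. Then $\big(\xi_N,\,n^{-1/6}(C_N(B)-\sqrt n)\big)$ converges in law to $(\xi,K)$.
\end{corollary}

\begin{proof}
The eigenvectors of $H$ form a Haar frame independent of the eigenvalues. Given $u_1$, the vector $(\langle u_j,Bu_1\rangle)_{j\ge2}$ is uniform on the sphere of squared radius
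$$
\rho^2=\langle u_1,B^2u_1\rangle-\langle u_1,Bu_1\rangle^2 .
$$
Hence, jointly with the eigenvalues, $C_N(B)$ has the law of $\rho^2C_N/\sum_j\gamma_j$.

For self-adjoint $A$, the variable $\langle u_1,Au_1\rangle$ is a Dirichlet average of the eigenvalues of $A$. It has mean $\tr A/N$ and variance at most $\tr A^2/(\theta N^2)$. So $\rho^2=N+o(N^{2/3})$ in probability, and the same is true of $\sum_j\gamma_j$. Since $C_N/\sqrt N\to1$ in probability, the factor $\rho^2/\sum_j\gamma_j$ changes $C_N$ by $o(N^{1/6})$.
\end{proof}

\noindent
{\bf Remark I.\:} If all eigenvalues of $B$ are of comparable size, then $\tr B^4=O(N^3)$, and $K$ is the limit of the shifted and scaled curvature of \cite{Fy}. The smallest eigenvalue is handled by $H\to-H$.

\medskip\noindent
{\bf Remark II.\:} Equation (\ref{BV}) is a form of the quantum Painlev\'e II equation \cite{Ru}. It is known that gauge transformations and fractional calculus generate B\"acklund transformations of the quantum Painlev\'e equations \cite{Na}, and the operators in (\ref{ll}) are of this kind. Theorem \ref{tladder} identifies the transformed solutions, with their normalization, as laws of the statistic $\sum_j\gamma_j/y_j$. For $\beta=2$ the total masses of $U_\kappa$ are the $\tau$-functions studied in \cite{FW}.

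\section{The unitary ensemble and Painlev\'e II.}

In this section $\beta=2$, so that $\theta=1$. Let $q(x)$ be the Hastings--McLeod solution,
$$
q''=xq+2q^3,\qquad q(x)\sim{\rm Ai}(x)\quad(x\to+\infty),
$$
and put
\begin{equation}\label{r}
r(x):=\int_x^\infty q(u)^2du=q'^2-xq^2-q^4 .
\end{equation}
Then $F_2'=rF_2$ \cite{TW}. With the abbreviations
$$
P:=wq+q',\qquad Q:=wq-q',\qquad S:=w^2-x-q^2,
$$
define $f(x,w)$ and $g(x,w)$ by
\begin{equation}\label{lax}
f_w=q^2f-Pg,\qquad g_w=-Qf+Sg,\qquad f(x,0)=g(x,0)=\rme^{-\int_x^\infty q}.
\end{equation}
These are the functions of Baik and Rains \cite{BR}. They also satisfy the other half of the Lax pair, $f_x=qg$ and $g_x=qf-wg$. Baik's formula \cite{Ba}, in the normalization of \cite{BV}, states that
\begin{equation}\label{baik}
F(x,w)=F_2(x)f(x,w).
\end{equation}

\begin{theorem}\label{tgue}
For $\beta=2$, the joint limit law of the largest eigenvalue and its curvature is
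\begin{equation}\label{gue}
\Pb(\xi\in dx,\ K\le w)=F_2(x)\Big[(r+qm)\,f(x,w)-(wm+m')\,g(x,w)\Big]dx,
\end{equation}
where
$$
m(x):=rq'+\tfrac12q\,(q^2+r^2).
$$
The distribution function of $K$ is the integral of (\ref{gue}) over $x\in\R$.
\end{theorem}

\begin{proof}
Under $w\to-w$ we have $P\to-Q$, $Q\to-P$ and $S\to S$. It follows that the pair $(Rg,Rf)$ solves the initial value problem (\ref{lax}). This gives the known symmetry \cite{BR}
$$
Rf=g,\qquad Rg=f .
$$
Note also that $q^2S-PQ=r$, by (\ref{r}).

From (\ref{baik}), $F_x=F_2\,(rf+qg)$. We apply the operators in (\ref{G}) one at a time, writing $D=d/dw$ and using (\ref{lax}):
\begin{eqnarray*}
RF_x&=&F_2\,[\,qf+rg\,],\\
DRF_x&=&F_2\,[\,(q^3-rQ)f+(rS-qP)g\,],\\
RDRF_x&=&F_2\,[\,(rS+qQ)f+(q^3+rP)g\,],\\
DRDRF_x&=&F_2\,[\,(2rw+q^2+r^2)f+2qr\,g\,].
\end{eqnarray*}
After one more differentiation, the coefficient of $F_2f$ is
$$
2r+q^2(q^2+r^2)+2qq'r=2(r+qm),
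$$
and that of $F_2g$ is
$$
-2wm-q'(q^2+r^2)-2qr(x+q^2).
$$
By Painlev\'e II and $r'=-q^2$, the last expression equals $-2(wm+m')$. The constant in (\ref{G}) is $1/2$, and (\ref{gue}) follows.
\end{proof}

\noindent
{\bf Remark III.\:} For every even $\beta$, formula (\ref{G}) contains only ordinary derivatives. For $\beta=4$ the function $F$ is a linear combination of $f$ and $g$ at $(2^{2/3}x,2^{1/3}w)$, with coefficients depending on $x$ only \cite{BV}. The operator $R$ again exchanges these two functions, so $G$ is a combination of them with coefficients polynomial in $w$. For $\beta=1$ we have
$$
G=\sqrt2\,DRD^{1/2}RF_x,
$$
which contains one quadrature. In this case an integral formula for $F$ is given in \cite{Mo}; we have not reduced $G$ further.

\section{Moments and the tail of the curvature.}

We return to general $\beta$. The left tail of $K$ is thin.

\begin{lemma}\label{lleft}
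There are $c,C>0$ such that $\Pb(K\le-t)\le C\rme^{-ct^3}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $n\to\infty$ in (\ref{mass}), with $k=0$ and $x_0=0$. Since $w_0\ge0$, the mass of $p_1(x,\cdot)$ is bounded on $x\ge0$. The limit of (\ref{up}) with $k=1$ then gives
$$
G(x,-t)\le C\exp\theta\left[-(t-2)^3/3+xt\right],\qquad x\ge0,\quad t\ge2 .
$$
This bounds the contribution of $0\le\xi\le t^2/6$. The event $\xi>t^2/6$ is bounded by (b). For $x<0$, Lemma \ref{lmono} gives
$$
\frac{G(x,-t)}{G(x,\infty)}\le\frac{G(0,-t)}{G(0,\infty)},
$$
so the contribution of $\xi<0$ is at most $G(0,-t)/G(0,\infty)$.
\end{proof}

The differential equation of section 2 has the following limit.

\begin{lemma}\label{lstein}
For every polynomial $\chi$ and every $s>0$,
\begin{equation}\label{stein}
\E\left[\Big(\chi'(\xi)+\chi(\xi)\big(sK^2+\beta K-s\xi-s^2/\theta\big)\Big)\rme^{-sK}\right]=0 .
\end{equation}
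\end{lemma}

\begin{proof}
First let $\chi$ be smooth with compact support. In (\ref{pde}) take $\kappa=\beta$ and $\theta t=sn^{-1/6}$, multiply by $\chi(x)\rme^{-\theta X^2/2}$, and integrate by parts in $X$. We have
$$
W^2-XW+n=n^{1/3}\left[w^2-x(1+\epsilon w)\right],\qquad W-X/2=n^{1/6}(w-\epsilon x/2).
$$
In view of (\ref{joint}), the result is
\begin{multline*}
\E\Big[\Big(\chi'(\xi_N)+\chi(\xi_N)\big(sK_N^2+\beta(K_N-\epsilon\xi_N/2)\\
-(s\xi_N+s^2/\theta)(1+\epsilon K_N)\big)\Big)\rme^{-sK_N}\Big]=0 .
\end{multline*}
The functions $w^j\rme^{-sw}$ are bounded on $w\ge0$, and by (\ref{bounds}) they are uniformly integrable on $w\le0$ when $x$ lies in the support of $\chi$. So we may let $N\to\infty$. By (b) and Lemma \ref{lleft}, all the variables $\xi^iK^j\rme^{-sK}$ are integrable, and a cut-off extends the identity to polynomials.
\end{proof}

For a polynomial $\chi$ and an integer $k\ge0$ put
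$$
Y_k(\chi):=-\chi'(\xi)K^k-k\,\xi\,\chi(\xi)K^{k-1}+\frac{k(k-1)}{\theta}\,\chi(\xi)K^{k-2},
$$
where terms with zero coefficient are omitted.

\begin{theorem}\label{ttail}
For each integer $k$ with $0\le k<\beta$ and each polynomial $\chi$, the variable $\chi(\xi)K^{k+1}$ is integrable, and
\begin{equation}\label{rec}
(\beta-k)\,\E\left[\chi(\xi)K^{k+1}\right]=\E\,Y_k(\chi).
\end{equation}
In particular $\E K=0$ and $\E[\xi K]=-1/\beta$, and for $\beta>1$ we have $\E K^2=-\E\xi/(\beta-1)$.

If $\beta$ is an integer, then
\begin{equation}\label{tail}
\lim_{t\to\infty}t^{\beta+1}\,\Pb(K>t)=\frac{\E\,Y_\beta(1)}{\beta+1}.
\end{equation}
For $\beta=1,2,4$ this limit equals $-\frac12\E\xi$, $\;1$, $\;-\frac43\E\xi$, respectively.
\end{theorem}

\begin{proof}
Apply $(-d/ds)^k$ to (\ref{stein}), as Lemma \ref{lleft} permits. Writing $\chi$ for $\chi(\xi)$, we obtain
\begin{multline}\label{dk}
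s\,\E\left[\chi K^{k+2}\rme^{-sK}\right]+(\beta-k)\,\E\left[\chi K^{k+1}\rme^{-sK}\right]\\
=\E\left[\Big(Y_k(\chi)+s\chi\big(\xi K^k+sK^k/\theta-2kK^{k-1}/\theta\big)\Big)\rme^{-sK}\right].
\end{multline}
Suppose that $\xi^jK^k$ is integrable for all $j$, which is true for $k=0$. Then the right side tends to $\E Y_k(\chi)$ as $s\to0$.

Let $k<\beta$, and take $\chi=1+\xi^{2j}$. On the left of (\ref{dk}), the contribution of $K\le0$ stays bounded by Lemma \ref{lleft}, and both contributions of $K>0$ are non-negative. By monotone convergence, $\chi K^{k+1}$ is integrable, which is the induction step. For any polynomial $\chi$, the first term of (\ref{dk}) now tends to $0$ by dominated convergence, because $sK\rme^{-sK}\le1$ for $K>0$. This proves (\ref{rec}).

Now let $\beta$ be an integer, and take $k=\beta$ and $\chi=1$. The second term of (\ref{dk}) is absent, so
$$
s\,\E\left[K^{\beta+2}\rme^{-sK};K>0\right]\to T:=\E Y_\beta(1)\qquad(s\to0).
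$$
By Karamata's theorem \cite[XIII.5]{Fe}, the function $L(t):=\E[K^{\beta+2};0<K\le t]$ satisfies $L(t)/t\to T$. Hence
$$
\Pb(K>t)=-\frac{L(t)}{t^{\beta+2}}+(\beta+2)\int_t^\infty\frac{L(u)}{u^{\beta+3}}\,du
=\frac{T+o(1)}{(\beta+1)\,t^{\beta+1}},
$$
which is (\ref{tail}).

It remains to evaluate
$$
T=-\beta\,\E[\xi K^{\beta-1}]+2(\beta-1)\,\E K^{\beta-2}.
$$
For $\beta=1$ this is $-\E\xi$. For $\beta=2$ it is $-2\E[\xi K]+2=3$. For $\beta=4$, (\ref{rec}) gives $\E K^2=-\frac13\E\xi$, $\;\E[\xi^2K]=-\frac12\E\xi$, and
$$
2\,\E[\xi K^3]=-\E K^2-2\,\E[\xi^2K]+\E\xi=\tfrac73\E\xi .
$$
Thus $T=-\frac{14}3\E\xi-2\E\xi=-\frac{20}3\E\xi$.
\end{proof}

\noindent
{\bf Remark IV.\:} The right tail of $K$ has the exponent of the Zakrzewski--Delande law, while the left tail decays faster than any Gaussian. The variable $\xi$ is normalized as in (b), which for $\beta=1,2$ is the usual convention. For the orthogonal ensemble $\E\xi=-1.2065\ldots$ \cite{Bo}, so that $\Pb(K>t)\sim0.603\ldots\,t^{-2}$ and the variance of $K$ is infinite.

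\end{document}
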